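\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\sW}{\mathcal W}
\newcommand{\sY}{\mathcal Y}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\cdh}{{\rm cdh}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\tor}{{\rm tor}}
\newcommand{\et}{{\text{\rm \'et}}}
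\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\fib}{fib}
\newcommand{\uHom}{\underline{\Hom}}

\begin{document}

\title[$K$-groups over higher local fields]{$K$-groups of varieties over higher local fields modulo divisible subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higher local fields, algebraic $K$-theory, motivic cohomology}
\subjclass[2020]{Primary 19E08; Secondary 14F42, 14C25}
\maketitle

\begin{quote}\emph{Abstract.}
Let $X$ be a variety of dimension $d$ over an $N$-local field of final residue characteristic $p$. Gupta, Krishna and Rathore described $K_m(X)$ for $m\ge d+N+1$. We prove that $K_m(X)[1/p]$ is the direct sum of a finitely generated $\Z[1/p]$-module and a divisible group for every $m$ if $d\le 2$, and for $m\notin[3-d,d+N-3]$ in general. For $N\ge1$ and $d\ge3$, there are counterexamples in every degree of this interval except the last one. In that degree the statement follows from the Bass conjecture over finite fields.
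\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A finite field $k_0$ is called $0$-local. An $N$-local field $k_N$ is a complete discretely valued field whose residue field $k_{N-1}$ is $(N-1)$-local. We write $p$ for the characteristic of $k_0$. The Bass conjecture asserts that smooth varieties over $k_0$ have finitely generated $K$-groups. For $N\ge1$ this is already false for $K_1(k_N)$, because of the principal units. One can still ask whether $K_m(X)[1/p]$ is finitely generated modulo a divisible subgroup.

There are results in both directions. Saito and Sato \cite{SS} proved a statement of this kind for zero-cycles on $p$-adic varieties with a suitable regular model. Kerz, Esnault and Wittenberg \cite{KEW} obtained a finiteness theorem for zero-cycles modulo $n$ over $k_1((t))$, with $k_1$ a $p$-adic field. On the other hand, Asakura and Saito \cite{AS} found $p$-adic surfaces with infinite prime-to-$p$ torsion in $\CH_0$, and Rosenschon and Srinivas \cite{RS} found $p$-adic threefolds with $\CH^2/\ell$ infinite.

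The general result is due to Gupta, Krishna and Rathore \cite[Theorem~1.1]{GKR}. If $X$ is a quasi-projective variety of dimension $d$ over $k_N$ and $m\ge d+N+1$, then $K_m(X)$ is the direct sum of a finite group and a uniquely $p'$-divisible group. They also show that the prime-to-$p$ torsion of $K_{d+N}(X)$ is finite. Hiranouchi and Sugiyama \cite{HS} have since proved structure theorems for higher Chow groups of codimension at least $d+N+1$ when $N\le1$. Both papers work in a range where the theory with finite coefficients is controlled by \'etale cohomology.

In this article we go below that range. For each $N\ge1$, we determine the degrees in which the question has a positive answer, apart from a single degree when $d\ge3$.

\subsection{Algebraic $K$-groups over $N$-local fields}
Iterated residues map $K_{d+N}(\Gm^d)$ onto $\Z$. So below degree $d+N+1$, the finite summand of \cite{GKR} has to be replaced by a finitely generated one. Our main result is the following.

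\begin{thm}\label{thm:main}
Let $X$ be a separated scheme of finite type and dimension $d$ over $k_N$, where $N\ge0$, and let $m\in\Z$. Assume that $d\le2$ or that $m\notin[3-d,\,d+N-3]$. Then
\begin{equation}\label{eqn:main}
K_m(X)[1/p]\cong A\oplus D,
\end{equation}
where $A$ is a finitely generated $\Z[1/p]$-module and $D$ is divisible. Moreover, the following hold.
\begin{enumerate}
\item If $d\le2$ or $m\ge d+N-2$, then $D_\tor\cong(\Q/\Z[1/p])^s$ for some integer $s\ge0$.
\item If $m\ge d+N$, then $s=0$. If $m\ge d+N+1$, then $A$ is finite.
\end{enumerate}
\end{thm}

Part (2) recovers the results of \cite{GKR} quoted above, without quasi-projectivity. In the range (1), the groups $K_m(X)/n$ and ${}_nK_m(X)$ are finite for $n$ prime to $p$, and the corank of the $\ell$-primary torsion does not depend on $\ell\ne p$. This applies to all $K$-groups of all curves and surfaces over $k_N$, including singular and non-proper ones. The surfaces of \cite{AS} show that $s$ can be positive.

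\subsection{Optimality of the range}
The next result describes what happens inside the excluded interval.

\begin{thm}\label{thm:sharp}
Let $d\ge3$.
\begin{enumerate}
\item Let $N\ge1$ and $m\in[3-d,\,d+N-4]$. Then there exist an $N$-local field $k_N$, a prime $\ell\neq p$ and a connected quasi-projective $k_N$-variety $X$ of dimension $d$ such that $K_m(X)/\ell$ is infinite. In particular, \eqref{eqn:main} fails. One can take $X$ smooth if $m\ge0$.
\item Let $N\ge0$ and $m=d+N-3$. If the Bass conjecture holds for smooth projective $k_0$-varieties of dimension at most $d$, then \eqref{eqn:main} and part {\rm(1)} of Theorem~\ref{thm:main} hold in degree $m$.
\item Conversely, fix $N\ge0$ and suppose that \eqref{eqn:main} holds in degree $d+N-3$ for all smooth projective $d$-folds over $N$-local fields. Then $K_{d-3}(Y)/\ell$ is finite for every smooth projective $d$-fold $Y$ over a finite field and every prime $\ell$ invertible in that field.
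\end{enumerate}
\end{thm}

We do not settle the degree $d+N-3$ unconditionally. By (3), it contains a case of the Bass conjecture modulo $\ell$. For $N=0$ and $d\geq 3$ we leave the whole excluded interval open. We also say nothing about $p$-primary groups.

\subsection{Finite fields and good reduction}
We say that a smooth projective $k_N$-variety $X$ has \emph{good reduction to $k_0$} if there are $k_i$-schemes $X_i$, with $X_N=X$, such that $X_i$ and $X_{i-1}$ are the two fibers of a smooth projective scheme over the valuation ring of $k_i$ for $1\le i\le N$. For these varieties, the original conclusion of \cite{GKR} holds in up to three more degrees.

\begin{thm}\label{thm:good}
Let $X$ be a smooth projective $k_N$-variety of dimension $d$ with good reduction to $k_0$. If $m\ge N+\max(1,d-2)$, then $K_m(X)$ is the direct sum of a finite group and a uniquely $p'$-divisible group.
\end{thm}

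For $N=0$ the hypothesis on the reduction is empty. Thus, for $m\ge\max(1,d-2)$, the $\Z[1/p]$-module $K_m(X)[1/p]$ is finitely generated if and only if it is torsion. For threefolds this covers all $m\ge1$, while \cite[Corollary~1.2]{GKR} requires $m\ge4$. Parshin's conjecture predicts that these groups are torsion. A proof of it is announced in \cite{Sun}, and we make no use of it.

\subsection{Outline of proofs}
We compare $K(X)$ with $K$-theory over the finite field $k_0$. The tool for passing from $k_i$ to $k_{i-1}$ is a base change theorem for $K$-theory with finite coefficients, Theorem~\ref{thm:bc}. Its motivic part is a cdh form of the restriction isomorphism predicted in \cite[\S10]{KEW}. The cases treated in \cite{SS,KEW,BK,Lud} do not cover the degrees we need, so we give a proof in Section~\ref{sec:bc}. We reduce to relative curves and then use duality. Two of the steps are analogues of Voevodsky's homotopy invariance and cancellation theorems, and are inspired by Ayoub's rigid analytic versions of them \cite{Ayo}.

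In Section~\ref{sec:sp}, we apply the nearby cycle functor $i^*j_*$ to the $K$-theoretic motive of $X$, once for each valuation. Using alterations, we bound the dimensions and shifts of the smooth projective $k_0$-varieties from which the result is built. In Section~\ref{sec:fg}, we approximate $K$-theory by functors with finitely generated homotopy groups. Over $k_0$, this uses Kato's conjecture, proved by Kerz and Saito \cite{KeS}. Bondarko's weight structures allow us to define these functors on smooth projective varieties only. We prove the three theorems in Section~\ref{sec:proofs}.

\subsection{Notations}
We write $K$ for non-connective $K$-theory of perfect complexes and $KH$ for homotopy $K$-theory. We work in stable $\infty$-categories, and $C/n$ denotes the cofiber of multiplication by $n$ on an object $C$. For an abelian group $G$, we write ${}_nG$ and $G/n$ for the kernel and cokernel of $n$. We call $G$ uniquely $p'$-divisible if both vanish for all $n$ prime to $p$. Schemes of finite type are assumed separated.

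A projective scheme over a field $k$ is called \emph{pure} if each of its connected components is smooth over some finite extension of $k$. Such a scheme is regular, and its reduced base change to the perfect closure of $k$ is smooth.

\section{Restriction to the special fiber}\label{sec:bc}

In this section, $\ell$ is a prime invertible on all schemes and $\Lambda=\Z/\ell$. For $q\ge0$, we let
\[
\Lambda(q)=L_\cdh\,\tau^{\le q}R\Gamma_\et(-,\mu_\ell^{\otimes q}).
\]
We recall the following from \cite[Theorem~1.1]{BEM}. The cdh sheaf $\Lambda(q)$ is $\A^1$-invariant and commutes with filtered colimits of rings. We have $\Lambda(1)=(R\Gamma_\cdh(-,\Gm)/\ell)[-1]$. For $T$ Noetherian of finite dimension, $KH(T)/\ell$ has a natural complete filtration with graded pieces $\Lambda(q)(T)[2q]$, $q\ge0$.

The goal of this section is the following.

\begin{thm}\label{thm:bc}
Let $\sY$ be a proper scheme over a henselian discrete valuation ring, with special fiber $\sY_s$ and with generic fiber of dimension at most $e$.
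\begin{enumerate}
\item The map $\Lambda(q)(\sY)\to\Lambda(q)(\sY_s)$ is an isomorphism for $q\ge e$.
\item The fiber of $KH(\sY)/\ell\to KH(\sY_s)/\ell$ has no homotopy in degrees $\ge e-2$.
\end{enumerate}
\end{thm}

\subsection{Relative curves}
We begin with weight one. The proof uses blow-ups in the manner of Kerz and Strunk \cite{KSt}.

\begin{lem}\label{lem:curve}
Let $W$ be a henselian valuation ring of finite rank with residue field $\kappa$. Let $T$ be a proper $W$-scheme of finite presentation, and put $\Phi_q(T)=\fib(\Lambda(q)(T)\to\Lambda(q)(T_\kappa))$.
\begin{enumerate}
\item We have $H^i(\Phi_q(T))=0$ for $i\le q+1$.
\item If the fibers of $T$ have dimension at most one, then $\Phi_1(T)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
\'Etale cohomology satisfies cdh descent. So the cofiber $Q$ of $\Lambda(q)\to R\Gamma_\et(-,\mu_\ell^{\otimes q})$ is the sheafification of $\tau^{>q}R\Gamma_\et(-,\mu_\ell^{\otimes q})$, and its sections lie in degrees $>q$. By \'etale proper base change, $\Phi_q(T)=\fib(Q(T)\to Q(T_\kappa))[-1]$. This proves (1).

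We prove (2) by induction on the valuative dimension of $T$. This dimension drops on nowhere dense closed subschemes and is preserved by modifications \cite[\S2.3]{EHIK}. By cdh descent, we may assume that $T$ is integral. Replacing $W$ by a quotient, we may assume that $T$ is flat. Let $T'$ run through the blow-ups of $T$ in nonzero ideals of finite type. Each $T'$ is flat over $W$, hence finitely presented with fibers of dimension at most one. By descent and induction, $\Phi_1(T)\cong\Phi_1(T')$. We claim the following.
\begin{enumerate}
\item[(a)] $\varinjlim H^i_\cdh(T',\Gm)=0$ for $i\ge2$.
\item[(b)] $H^i_\cdh(T'_\kappa,\Gm)=0$ for $i\ge2$, and $\Pic(T')\to H^1_\cdh(T'_\kappa,\Gm)$ is surjective.
\end{enumerate}
These imply that $\Phi_1(T)$ lies in degrees $\le2$, so that it vanishes by (1).

For (a), consider the limit of the small Nisnevich sites of the $T'$. Its local rings are henselian valuation rings, on which $\Gm$ agrees with its cdh sheafification. So the colimit in (a) is the cohomology of $\Gm$ on this site. There $\Gm$ has a two-term resolution by invertible rational functions and Cartier divisors.

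Both sheaves restrict surjectively from an \'etale $T'$-scheme $U$ of finite type to any open subscheme of $U$. This is clear for rational functions. A Cartier divisor extends to a fractional ideal of finite type on $U$, and by flattening \cite{RG} this ideal becomes invertible after a further blow-up of $T'$. Hence both sheaves take Nisnevich squares to short exact sequences, and so they have no higher cohomology. This proves (a).

The vanishing in (b) holds because $Z=(T'_\kappa)_{\rm red}$ has dimension at most one. The map $\Pic(Z)\to H^1_\cdh(Z,\Gm)$ is onto, as one sees by comparing the two Mayer--Vietoris sequences of the conductor square of the normalization of $Z$. The map $\Pic(T'_\kappa)\to\Pic(Z)$ is onto for dimension reasons. Finally, $\Pic(T')\to\Pic(T'_\kappa)$ is onto because $W$ is henselian \cite[21.9.12]{EGA}.
\end{proof}

\subsection{Recollection of cdh motives}
Let $V$ be a valuation ring of finite rank, possibly a field. Let $\Sch_V$ be the category of separated $V$-schemes of finite presentation. A \emph{sheaf} will mean a presheaf of complexes of $\Lambda$-modules on $\Sch_V$ satisfying cdh descent. We extend sheaves to limits of schemes by continuity. Sheaves ignore nilpotents, and their colimits are computed sectionwise. A \emph{point} will mean a $V$-algebra which is a henselian valuation ring of finite rank. Sheafification does not change values at points, and isomorphisms of sheaves are detected at points \cite[\S2.4]{EHIK}.

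We let $\sS(V)$ be the category of sheaves with transfers, and $\sM(V)$ the full subcategory of $\A^1$-invariant objects. Finite correspondences are taken in the sense of Suslin and Voevodsky. Over $V$, they are defined by passing to the limit over the finitely generated subrings. Sheafification commutes with forgetting transfers \cite[\S10.4]{CD}.

The category $\sM(V)$ is symmetric monoidal. It is compactly generated by the $\A^1$-localizations $M(U)$ of the representable sheaves $\Lambda_\tr(U)$. The complex of maps from $M(U)$ to $F$ is $F(U)$, and $M(U)\otimes M(U')=M(U\times_VU')$. Tate twists are defined by $M(\P^1)=\one\oplus\one(1)[2]$.

We need two facts over a field $L$.

\begin{enumerate}
\item[(F1)] Finite universal homeomorphisms of $L$-schemes are invertible as correspondences with coefficients in $\Lambda$, and $\sM(L)$ is Voevodsky's category of effective motives over the perfect closure of $L$ (see \cite{Voe00} and \cite[Chapter~5]{Kel}). The twist is fully faithful \cite{Voe10}, and compact objects become dualizable once it is inverted. If $\dim U\le e$, then $M(U)$ is in the thick subcategory generated by the motives of pure schemes of dimension at most $e$ (see \cite{Bon11} and \cite[\S5.5]{Kel}). In particular, $M(U)^\vee(e)\in\sM(L)$. The sheaf underlying $\one(q)$ is $\Lambda(q)$, by the norm residue theorem \cite{Voe11}.
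\item[(F2)] If $F\in\sM(L)$ and $W\supset L$ is a henselian valuation ring with residue field $\kappa$, then $F(W)\cong F(\kappa)$.
\end{enumerate}

To see (F2), we may assume by (F1) that $L$ and $W$ are perfect. Then $W$ is a filtered colimit of smooth $L$-algebras, by Zariski's local uniformization in characteristic zero and by \cite{Tem13} in general. It is therefore a filtered colimit, along local maps, of henselian local rings of smooth $L$-varieties. Each of these is the henselization at the origin of an affine space over its residue field. We now apply the rigidity theorem \cite[Theorem~4.4]{SV} to the cohomology presheaves of $F$.

\subsection{Extension by zero}
We call $(V,\pi)$ \emph{admissible} if $V$ is a henselian valuation ring of finite rank, $\pi$ lies in its maximal ideal, and $L=V[1/\pi]$ is a field. We fix such a pair and let $j\colon\Spec L\to\Spec V$ be the open immersion.

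The restriction $j^*\colon\sS(V)\to\sS(L)$ has a left adjoint $j_!$ and a right adjoint $j_*$. Both preserve colimits, and at a point $W$ we have
\[
j_*F(W)=F(W[1/\pi]),\qquad
j_!F(W)=\begin{cases}F(W)&\text{if }\pi\in W^\times,\\ 0&\text{otherwise.}\end{cases}
\]
The second formula is checked on the generators $\Lambda_\tr(U)$. It shows that the sheaf underlying $j_!F$ is the usual extension by zero. Since $\Lambda(q)(W)$ depends only on the residue field of $W$, a check at points gives
\begin{equation}\label{eqn:fiber}
j_!\Lambda(q)(T)=\fib\bigl(\Lambda(q)(T)\to\Lambda(q)(T\otimes_VV/\pi)\bigr).
\end{equation}
Let $C\in\Sch_V$ be proper with fibers of dimension at most one. Applying Lemma~\ref{lem:curve}(2) over $W$ and over $(W/\pi)_{\rm red}$, we get
\begin{equation}\label{eqn:curve}
j_!\Lambda(1)(C_W)=0\quad\text{for every point $W$ with $\pi\notin W^\times$.}
\end{equation}

\begin{lem}\label{lem:reduce}
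Let $W$ be a point in which $\pi$ is neither zero nor a unit. Put $\mathfrak p=\bigcap_n\pi^nW$ and $\overline W=W/\mathfrak p$. Then $(\overline W,\pi)$ is admissible, and $j_!F(U_W)\cong j_!F(U_{\overline W})$ for all $F\in\sM(L)$ and $U\in\Sch_V$.
\end{lem}

\begin{proof}
The ring $W[1/\pi]=W_{\mathfrak p}$ is a henselian valuation ring with residue field $\overline W[1/\pi]$. This gives the first claim. By (F2) for $\uHom(M(U_L),F)$, it also gives $j_*F(U_W)\cong j_*F(U_{\overline W})$.

Let $G$ be the cofiber of $j_!F\to j_*F$. It remains to show that $G(T)\to G(T_{\overline W})$ is an isomorphism for $T\in\Sch_W$. Both sides are sheaves in $T$. So we need only compare $G(W')$ and $G(W'')$, where $W'$ is a point over $W$ and $W''=(W'/\mathfrak pW')_{\rm red}$. Both vanish if $\pi$ is zero or a unit in $W'$. Otherwise they are $F(W'[1/\pi])$ and $F(W''[1/\pi])$. As $\mathfrak pW'\subset\bigcap_n\pi^nW'$, these two henselian valuation rings have the same residue field. We conclude by (F2).
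\end{proof}

Let $\sD\subset\sM(L)$ be the thick subcategory generated by the $M(U)$ with $\dim U\le1$. The next lemma is what allows us to reduce to curves.

\begin{lem}\label{lem:approx}
Let $T$ be $\A^1_V$ or $\P^1_V$, and let $F\in\sM(L)$. Every cohomology class of $j_!F(T)$ comes from $j_!D(T)$ for some map $D\to F$ with $D\in\sD$.
\end{lem}

\begin{proof}
Since $\sD$ consists of compact objects, there is a triangle $F'\to F\to F''$ in which $F'$ is a filtered colimit of objects of $\sD$, and $F''(U)=0$ whenever $\dim U\le1$. It suffices to show that $j_!F''(T)=0$.

Consider the $T$-schemes $U$ for which $U_L\to T_L$ is quasi-finite. They are closed under fiber products and under passage to \'etale schemes. By Noetherian induction, a proper cdh cover of such a $U$ is refined, up to nilpotents, by finitely many schemes birational to integral closed subschemes of $U$. These are again in the class, because $\dim U_L\le1$. So every cdh cover of $U$ has a refinement in the class, and restriction to this subsite commutes with sheafification.

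Now $j_!F''$ is the sheafification of the presheaf which is $F''$ on $L$-schemes and zero elsewhere. This presheaf vanishes on the subsite.
\end{proof}

\begin{prop}\label{prop:A1}
If $F\in\sM(L)$, then $j_!F$ is $\A^1$-invariant.
\end{prop}

\begin{proof}
We must show that $j_!F(W)\cong j_!F(\A^1_W)$ for every point $W$. This is clear if $\pi$ is zero or a unit in $W$. In the other case we use Lemma~\ref{lem:reduce} to replace $V$ and $W$ by $\overline W$. We are reduced to showing that $j_!F(\A^1_V)=0$.

By Lemma~\ref{lem:approx} and (F1), we may assume that $F=M(C_L)$, where $C$ is flat and projective over $V$ and $C_L$ is a pure curve. By Poincar\'e duality, $F$ is the sheaf $U\mapsto\Lambda(1)(C\times_VU)[2]$ on $\Sch_L$. The sheaf
\[
U\longmapsto j_!\Lambda(1)(C\times_VU)[2]
\]
on $\Sch_V$ restricts to $F$. By \eqref{eqn:curve}, it vanishes at the points where $\pi$ is not a unit. It is therefore $j_!F$. It is $\A^1$-invariant by \eqref{eqn:fiber}, so $j_!F(\A^1_V)=j_!F(V)=0$.
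\end{proof}

It follows that $j_!$ is left adjoint to $j^*\colon\sM(V)\to\sM(L)$ and sends $M(U)$ to $M(U)$. For $F\in\sM(L)$ and $B\in\sM(V)$, we obtain
\begin{equation}\label{eqn:proj}
j_!F\otimes B\cong j_!(F\otimes j^*B)\qquad\text{and}\qquad\Hom(\one,j_!F)=0.
\end{equation}
The first formula is checked on generators. The second holds because $V$ is itself a point.

\begin{lem}\label{lem:monoidal}
For $F,G\in\sM(L)$, the natural map $j_*F\otimes j_*G\to j_*(F\otimes G)$ is an isomorphism in $\sM(V)$.
\end{lem}

\begin{proof}
Let $Y\in\Sch_V$ be proper, and let $W$ be a point with fraction field $K$. The closure in $Y_W$ of a closed point of $Y_K$ is finite and flat over $W$. Hence $\Lambda_\tr(Y)(W)$ is the group of zero-cycles on $Y_K$ with coefficients in $\Lambda$. Treating the cases $\pi=0$ and $\pi\ne0$ in $W$ separately, we get a triangle
\[
\Lambda_\tr(Y\otimes_VV/\pi)\to\Lambda_\tr(Y)\to j_*\Lambda_\tr(Y_L)
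\]
in $\sS(V)$.

The functor $j_*$ preserves colimits, $\A^1$-homotopies and $\A^1$-invariant objects. So it commutes with $\A^1$-localization. Thus $j_*M(Y_L)=M(Y)\otimes E$, where $E$ is the cofiber of $M(\Spec V/\pi)\to\one$. As $E\otimes E=E$, we get
\[
j_*M(Y_L)\otimes j_*M(Y'_L)=M(Y\times_VY')\otimes E=j_*M(Y_L\times_LY'_L)
\]
for proper $Y$ and $Y'$. These motives generate $\sM(L)$ by (F1), and both sides of the map in the lemma commute with colimits.
\end{proof}

\subsection{Cancellation and duality}

\begin{prop}\label{prop:cancel}
For $B\in\sM(V)$ and $F\in\sM(L)$, the twist gives a bijection
\[
\Hom(B,j_!F)\to\Hom(B(1),j_!F(1)).
\]
\end{prop}

\begin{proof}
We must show that $j_!F\to\uHom(\one(1),j_!F(1))$ is an isomorphism at every point $W$. If $\pi\in W^\times$, this follows from cancellation over $L$. Otherwise the source is zero, and it suffices to show that $j_!F(1)(\P^1_W)=0$. For $F=\one$, this is \eqref{eqn:curve}. So the proposition holds for $F=\one$ and every admissible pair.

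For general $F$, the case where $\pi=0$ in $W$ is trivial. By Lemma~\ref{lem:reduce} and \eqref{eqn:proj}, it remains to prove that every map
\[
\beta\colon\one(1)\to j_!F(1)
\]
is zero, for all admissible $(V,\pi)$ and all $F\in\sM(L)$.

By Lemma~\ref{lem:approx}, we can write $\beta=j_!(\phi)\circ\beta'$ with $D\in\sD$, $\beta'\colon\one(1)\to j_!D$ and $\phi\colon D\to F(1)$. By (F1), the motive $D^*=D^\vee(1)$ is effective. Let ${\rm ev}\colon D\otimes D^*\to\one(1)$ be the evaluation. Then $\phi=({\rm ev}\otimes1)\circ(1\otimes c)$ for a map $c\colon\one\to D^*\otimes F$. By Lemma~\ref{lem:monoidal}, the adjoint of $c$ is a map $\tilde c\colon\one\to j_*D^*\otimes j_*F$.

Using \eqref{eqn:proj}, we define
\[
\gamma\colon\one(1)\otimes j_*D^*\xrightarrow{\beta'\otimes1}j_!(D\otimes D^*)\xrightarrow{j_!{\rm ev}}j_!\one(1).
\]
Then $\beta$ is the composite
\[
\one(1)\xrightarrow{1\otimes\tilde c}\one(1)\otimes j_*D^*\otimes j_*F\xrightarrow{\gamma\otimes1}j_!\one(1)\otimes j_*F=j_!F(1).
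\]
By the case $F=\one$, the map $\gamma$ is the twist of a map $\gamma_0\colon j_*D^*\to j_!\one$. Hence $\beta$ is the twist of $(\gamma_0\otimes1)\circ\tilde c\colon\one\to j_!F$. This map is zero by \eqref{eqn:proj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bc}]
Let $V$ be the given discrete valuation ring and $\pi$ a uniformizer. Put $P=M(\sY_L)$ and $P^*=P^\vee(e)\in\sM(L)$. Sheaves of the form $j_!F$ vanish on $\sY_s$, and we saw in the proof of Lemma~\ref{lem:monoidal} that $j_*P$ is the cofiber of $M(\sY_s)\to M(\sY)$. In view of \eqref{eqn:fiber}, part (1) will follow if we show that every map $\beta\colon j_*P\to j_!F(e)$ with $F\in\sM(L)$ is zero. Indeed, we can then take for $F$ the shifts of $\one(q-e)$.

By Lemma~\ref{lem:monoidal}, the coevaluation and evaluation of $P$ give maps
\[
\eta\colon\one(e)\to j_*P^*\otimes j_*P,\qquad \epsilon\colon j_*P\otimes j_*P^*\to j_*(\one(e)).
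\]
The proof of that lemma, applied to $\P^e$, shows that $j_*(\one(e))=E(e)$. Tensoring with $E=j_*\one$ does not change objects in the image of $j_*$ or of $j_!$. So $(\epsilon\otimes1)\circ(1\otimes\eta)$ is an endomorphism of $(j_*P)(e)=j_*(P(e))$. It is invertible, because it is so after applying $j^*$ and $j_*$ is fully faithful. Its composite with $\beta(e)$ is $(\epsilon\otimes1)\circ(1\otimes\delta)$, where
\[
\delta=(1\otimes\beta)\circ\eta\colon\one(e)\to j_!(P^*\otimes F)(e).
\]
We have $\delta=0$ by Proposition~\ref{prop:cancel} and \eqref{eqn:proj}. Hence $\beta(e)=0$, and so $\beta=0$ by Proposition~\ref{prop:cancel}.

The fiber in (2) has a complete filtration with graded pieces $\Phi_q(\sY)[2q]$. These vanish for $q\ge e$ by (1). For $q\le e-1$, they have homotopy only in degrees $\le q-2\le e-3$, by Lemma~\ref{lem:curve}(1).
\end{proof}

\section{Specialization over higher local fields}\label{sec:sp}

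From now on, $p$ is inverted in all spectra, and ``finitely generated'' refers to $\Z[1/p]$-modules. We say that a spectrum $C$ is \emph{rational from degree $c$} if $\pi_a(C/\ell)=0$ for all $a\ge c$ and all primes $\ell\ne p$. This condition is stable under extensions and retracts. It implies that $\pi_aC$ is a $\Q$-vector space for $a\ge c$.

\subsection{Recollection of $K$-theoretic motives}
For an excellent scheme $T$ of finite dimension, let $\sK(T)$ be the category of modules over $KGL[1/p]$ in the stable motivic homotopy category of $T$. These categories carry the six operations \cite[\S13]{CD}. Let $k$ be one of the fields $k_i$. For $f\colon X\to\Spec k$ of finite type, we put $h(X)=f_*\one\in\sK(k)$. We write $\Gamma$ for the spectrum of maps out of $\one$. We use the following facts.

\begin{enumerate}
\item[(K1)] We have $\Gamma h(X)=KH(X)[1/p]$, and $h$ satisfies cdh descent \cite{Cis}. The fiber of $K(X)[1/p]\to KH(X)[1/p]$ is rational \cite{Wei}.
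\item[(K2)] Let $u\colon U\to T$ be an open immersion with $T$ regular. Stratify $T\setminus U$ by finitely many regular locally closed subschemes. Then the fiber of $\one\to u_*\one$ is an iterated extension of the direct images of $\one$ from the strata. This follows from absolute purity \cite[Theorem~13.6.3]{CD} and Bott periodicity.
\item[(K3)] Let $g\colon X'\to X$ be a proper morphism of finite Tor-dimension between integral $k$-schemes, generically finite of degree a power of $p$. Then $h(X)$ is a retract of $h(X')$. Indeed, the push-forward of perfect complexes gives a map $g_*\one\to\one$. Its composite with the unit is multiplication by $[Rg_*\sO_{X'}]$, which is Zariski locally equal to the degree.
\item[(K4)] An integral projective scheme over $k$, or over the valuation ring of $k$, has a regular projective alteration whose degree is a power of $p$ \cite[Theorem~1.2.5]{Tem17}. Over $k$, the alteration can be taken pure: apply the theorem over the perfect closure and descend.
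\end{enumerate}

Suppose that we are given a condition on pairs of integers $(e,a)$. We denote by $\langle\text{condition}\rangle$ the smallest full subcategory of $\sK(k)$ which is closed under extensions and retracts, and which contains $0$ and all $h(Y)[a]$ such that $Y$ is pure of dimension $e$ and $(e,a)$ satisfies the condition. We set
\[
\sE_d=\langle e+|a|\le d\rangle,\qquad \sW_{d,w}=\langle e\le d,\ e+a\le w\rangle,\qquad \sT_d=\langle e\le d\rangle.
\]
Thus $\sE_d\subset\sW_{d,d}\subset\sT_d$, and $\sT_d$ is a thick subcategory.

\begin{lem}\label{lem:weights}
If $X$ is a $k$-scheme of finite type and dimension at most $d$, then $h(X)\in\sE_d$.
\end{lem}

\begin{proof}
We use induction on $d$, starting from the empty scheme. Note that $\sE_{d-1}[a]\subset\sE_d$ for $|a|\le1$. So by (K1) and (K2), the lemma holds for $X$ if and only if it holds for $X'$ in each of the following two cases:
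\begin{enumerate}
\item[(a)] $X'\to X_{\rm red}$ is proper and is an isomorphism between dense open subschemes;
\item[(b)] $X$ is regular and $X'$ is a dense open subscheme of $X$.
\end{enumerate}

By (a) and Chow's lemma, we may assume that $X$ is integral and quasi-projective. Choose a pure alteration $Y$ of a projective closure of $X$ as in (K4), and let $U\subset Y$ be the inverse image of $X$. The lemma holds for $U$ by (b). By \cite{RG}, there is a blow-up $X'\to X$ such that the strict transform $U'$ of $U$ is finite and flat over $X'$. The lemma now holds for $U'$ by (a), for $X'$ by (K3), and for $X$ by (a).
\end{proof}

Let $\sP_d\subset\sT_d$ be the full additive subcategory of the objects $h(Y)$ with $Y$ pure of dimension at most $d$.

\begin{lem}\label{lem:heart}
The mapping spectra between objects of $\sP_d$ are connective. Restriction is an equivalence from the category of exact functors on $\sT_d$ to that of additive functors on $\sP_d$, both with values in spectra.
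\end{lem}

\begin{proof}
By \cite{EK}, we may replace $k$ by its perfect closure, so that the schemes become smooth and projective. Then $h(Y)$ is self-dual, and the spectrum of maps from $h(Y)$ to $h(Y')$ is $K(Y\times Y')[1/p]$. This is connective. Hence $\sT_d$ has a bounded weight structure whose heart is the idempotent completion of $\sP_d$ \cite{Bon10}. The second claim is the universal property of the heart of a bounded weight structure \cite[\S3]{Sos}.
\end{proof}

\subsection{Nearby cycles}
Let $R$ be the valuation ring of $k_r$, where $1\le r\le N$. Let $j$ and $i$ be the inclusions of the generic and the closed point of $\Spec R$. We put
\[
\chi=i^*j_*\colon\sK(k_r)\to\sK(k_{r-1}).
\]
The triangle $j_!E\to j_*E\to i_*\chi E$ gives a natural map ${\rm sp}\colon\Gamma E\to\Gamma\chi E$.

\begin{prop}\label{prop:sp}
Let $E\in\sW_{d,w}(k_r)$.
\begin{enumerate}
\item We have $\chi E\in\sW_{d,w+1}(k_{r-1})$.
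\item The fiber of ${\rm sp}\colon\Gamma E\to\Gamma\chi E$ is rational from degree $w-2$.
\end{enumerate}
Moreover, if $\sY$ is smooth and projective over $R$, then $\chi h(\sY_{k_r})$ is an extension of $h(\sY_s)[1]$ by $h(\sY_s)$.
\end{prop}

\begin{proof}
Let $\sY$ be regular, flat and projective over $R$, of relative dimension $e$. By (K2) and proper base change, $\chi h(\sY_{k_r})$ is an iterated extension of $h(\sY_s)$ and of the $h(Z)[1]$, where $Z$ runs through regular strata of $\sY_s$. This proves the last claim. By Lemma~\ref{lem:weights}, it also shows that $\chi h(\sY_{k_r})\in\sW_{e,e+1}$.

For (1) and (2), we may assume that $E=h(Y)$ with $Y$ pure and connected of dimension $e=d=w$. Let $\overline Y$ be the closure of $Y$ in a projective space over $R$, and let $\sY\to\overline Y$ be an alteration as in (K4). Since $Y$ is regular, $h(Y)$ is a retract of $h(\sY_{k_r})$ by (K3). This proves (1).

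The fiber of ${\rm sp}$ is the spectrum of global sections of $j_!h(Y)$. As $\overline Y$ is proper, this is the fiber of $KH(\overline Y)[1/p]\to KH(\overline Y_s)[1/p]$. So (2) follows from Theorem~\ref{thm:bc}(2).
\end{proof}

\section{Finitely generated approximations of $K$-theory}\label{sec:fg}

Groups of the form \eqref{eqn:main} are not closed under kernels or extensions. For this reason, we carry out the d\'evissage with exact functors whose homotopy groups are finitely generated. We construct these functors in this section.

\subsection{Over finite fields}

\begin{lem}\label{lem:finite}
Let $Y$ be a connected smooth projective $k_0$-scheme of dimension $e$, and let $a\ge\max(1,e-2)$. Then the orders of the groups $\pi_a(K(Y)/n)$, for $n$ prime to $p$, are finite and bounded.
\end{lem}

\begin{proof}
By the motivic spectral sequence, it suffices to bound the motivic cohomology groups $H^{2q-a}(Y,\Z/n(q))$. They vanish for $q>e+a$, so we may fix $q$. We claim that
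\[
H^{2q-a}(Y,\Z/n(q))\to H^{2q-a}_\et(Y,\mu_n^{\otimes q})
\]
is injective.

For $q\le a+1$, this is a consequence of the norm residue theorem. Otherwise $q\ge a+2\ge e$. Affine open subschemes of $Y$ have cohomological dimension at most $e+1$, so the map is bijective if $q\ge e+1$. If $q=e$, the cofiber of the map from motivic to \'etale cohomology is
\[
R\Gamma_{\rm Zar}(Y,\mathcal H^{e+1}(\mu_n^{\otimes e}))[-e-1].
\]
By Bloch--Ogus theory, this is a shift of the Kato complex of $Y$. Kerz and Saito proved that the Kato complex is exact except at the term indexed by the closed points \cite[Theorem~0.4]{KeS}. So the cofiber is concentrated in degree $2e+1$, and the claim follows.

By \cite[Th\'eor\`eme~2]{CTSS}, the group $\bigoplus_{\ell\ne p}H^b_\et(Y,\Q_\ell/\Z_\ell(q))$ is finite for $b<2q$. Applying this with $b=2q-a$ and $b=2q-a-1$, we bound $H^{2q-a}_\et(Y,\mu_n^{\otimes q})$ independently of $n$.
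\end{proof}

\begin{prop}\label{prop:theta}
There exist an exact functor $\Theta$ from $\sT_d(k_0)$ to spectra and a natural map $\Gamma\to\Theta$ with rational fiber, with the following property. If $Y$ is smooth projective of dimension $e\le d$, then $\pi_a\Theta h(Y)$ is zero for $a<0$, finitely generated for $a\ge e-2$, and finite for $a\ge\max(1,e-2)$.
\end{prop}

\begin{proof}
For a spectrum $C$, let $C^\wedge=\varprojlim_nC/n$. The fiber of $C\to C^\wedge$ is rational. On $\sP_d$, we define $\Theta$ as the pushout of
\[
\Gamma\longleftarrow\tau_{\ge1}\Gamma\longrightarrow(\tau_{\ge1}\Gamma)^\wedge.
\]
By Lemma~\ref{lem:heart}, the functor $\Theta$ and the map $\Gamma\to\Theta$ extend to $\sT_d$. The fiber is rational on $\sP_d$, hence on $\sT_d$.

The spectrum $\Theta h(Y)$ is connective, with $\pi_0=K_0(Y)[1/p]$. This module is finitely generated if $e\le2$, because $\Pic(Y)$ and $\CH_0(Y)$ are finitely generated groups, the latter by \cite{KaS}. Let $a\ge1$. The completion of an abelian group has no homotopy above degree one, so $\pi_a\Theta h(Y)$ injects into $\pi_a((\Gamma h(Y))^\wedge)$. If also $a\ge e-2$, Lemma~\ref{lem:finite} shows that this group equals $\varprojlim_{p\nmid n}\pi_a(K(Y)/n)$ and is finite.
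\end{proof}

\subsection{Surfaces over higher local fields}
In dimension at most two, we can lift $\Theta$ through the tower of fields without losing any degree.

\begin{prop}\label{prop:surface}
For $0\le r\le N$, there exist an exact functor $\Theta_r$ from $\sT_2(k_r)$ to spectra with finitely generated homotopy groups, and a natural map $\Gamma\to\Theta_r$ with rational fiber.
\end{prop}

\begin{proof}
For $r=0$, this is Proposition~\ref{prop:theta}. Let $r\ge1$. By Proposition~\ref{prop:sp}(1), $\chi$ maps $\sT_2(k_r)$ to $\sT_2(k_{r-1})$. Let $\Psi$ be the fiber of the composite
\[
\Gamma\xrightarrow{\rm sp}\Gamma\chi\to\Theta_{r-1}\chi.
\]
Since $\sP_2\subset\sW_{2,2}$, Proposition~\ref{prop:sp}(2) shows that $\tau_{\ge0}\Psi$ takes rational values on $\sP_2$.

On $\sP_2$, we define $\Theta_r$ as the cofiber of $\tau_{\ge0}\Psi\to\Gamma$. Its values are connective, and there is a triangle
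\[
\tau_{<0}\Psi\to\Theta_r\to\Theta_{r-1}\chi.
\]
So its homotopy groups inject into those of $\Theta_{r-1}\chi$, and are finitely generated. We extend $\Gamma\to\Theta_r$ to $\sT_2(k_r)$ by Lemma~\ref{lem:heart}. The two required properties are stable under shifts, extensions and retracts.
\end{proof}

\section{Algebraic $K$-groups over higher local fields}\label{sec:proofs}

We now prove the theorems of the introduction. We begin with an elementary observation.

\begin{lem}\label{lem:group}
Let $C\to C'$ be a map of spectra whose fiber $\Psi$ is rational from degree $m$. Assume that $\pi_mC'$ and $\pi_{m+1}C'$ are finitely generated. Then $\pi_mC\cong A\oplus D$, where $A$ is a submodule of $\pi_mC'$ and $D$ is divisible. Moreover, $D_\tor\cong(\Q/\Z[1/p])^s$, with $s$ at most the rank of $\pi_{m+1}C'$.
\end{lem}

\begin{proof}
Let $A$ and $D$ be the image and the kernel of $\pi_mC\to\pi_mC'$. Then $D$ is the quotient of the $\Q$-vector space $\pi_m\Psi$ by the image of $\pi_{m+1}C'$. This image is a free $\Z[1/p]$-module of finite rank $s$. So $D$ has the stated form, and it splits off because it is divisible.
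\end{proof}

\subsection{The structure theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:weights}, we have $h(X)\in\sE_d$. We consider three cases.

\emph{Case 1: $d\le2$.} By (K1) and Proposition~\ref{prop:surface}, Lemma~\ref{lem:group} applies to $K(X)[1/p]\to\Theta_Nh(X)$ in every degree.

\emph{Case 2: $m\ge d+N-2$.} Here $d$ is arbitrary. By Proposition~\ref{prop:sp}(1), we have $\chi^th(X)\in\sW_{d,d+t}(k_{N-t})$ for $0\le t\le N$. Put $E=\chi^Nh(X)$ and consider the composite
\begin{equation}\label{eqn:chain}
K(X)[1/p]\to\Gamma h(X)\xrightarrow{\rm sp}\Gamma\chi h(X)\xrightarrow{\rm sp}\cdots\xrightarrow{\rm sp}\Gamma E\to\Theta E.
\end{equation}
The first and last maps have rational fibers. Each map ${\rm sp}$ is applied to an object of $\sW_{d,d+N-1}$. So by Proposition~\ref{prop:sp}(2), the fiber of \eqref{eqn:chain} is rational from degree $d+N-3$.

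Let $h(Y)[a]$ be a generator of $\sW_{d,d+N}(k_0)$, with $e=\dim Y$. Then
\[
\pi_m\Theta(h(Y)[a])=\pi_{m-a}\Theta h(Y),\qquad m-a\ge e+m-d-N.
\]
By Proposition~\ref{prop:theta}, this module is finitely generated for $m\ge d+N-2$, and finite for $m\ge d+N+1$. The same therefore holds for $\pi_m\Theta E$. Lemma~\ref{lem:group} now gives \eqref{eqn:main} together with (1) and (2).

\emph{Case 3: $d\ge3$ and $m\le2-d$.} Let $\sE'$ and $\sE''$ be the closures under extensions of the generators $h(Y)[a]$ of $\sE_d$ with $a\le m$ and with $a>m$, respectively. For the former we have $\dim Y\le d+a\le2$. So $\sE'\subset\sT_2$.

By Lemma~\ref{lem:heart}, $\Hom(E',E''[1])=0$ for $E'\in\sE'$ and $E''\in\sE''$. Hence the factors of an iterated extension of generators can be reordered so that those of $\sE'$ come first. It follows that $h(X)$ is a retract of an object $G$ which sits in a triangle $E'\to G\to E''$ with $E'\in\sE'$ and $E''\in\sE''$. As $\pi_m\Gamma E''=0$, the group $KH_m(X)[1/p]$ is a quotient of $\pi_m\Gamma E'$. By Proposition~\ref{prop:surface} and Lemma~\ref{lem:group}, it therefore has a divisible subgroup $D_1$ with finitely generated quotient.

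By (K1), there is an exact sequence
\[
Q\to K_m(X)[1/p]\to KH_m(X)[1/p]\to Q'
\]
in which $Q$ and $Q'$ are $\Q$-vector spaces. The kernel of $D_1\to Q'$ is divisible, since $Q'$ is torsion-free. So the inverse image $D$ of $D_1$ in $K_m(X)[1/p]$ is divisible. It splits off, and the quotient is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
By the last claim of Proposition~\ref{prop:sp}, the object $E$ in \eqref{eqn:chain} is an iterated extension of objects $h(X_0)[a]$ with $0\le a\le N$. By Proposition~\ref{prop:theta}, the groups $\pi_m\Theta E$ and $\pi_{m+1}\Theta E$ are finite. Since $m\ge d+N-2$, Lemma~\ref{lem:group} gives $K_m(X)[1/p]\cong A\oplus D$ with $A$ finite and $D$ uniquely divisible.

The prime-to-$p$ torsion subgroup of $K_m(X)$ maps isomorphically to $A$. So $K_m(X)\to A$ splits. Its kernel becomes $D$ after inverting $p$, and is therefore uniquely $p'$-divisible.
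\end{proof}

The last paragraph also explains how the formulation of \cite{GKR} follows from Theorem~\ref{thm:main}(2).

\subsection{The excluded degrees}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For (2), we omit the last map in \eqref{eqn:chain}. The Bass conjecture implies that all homotopy groups of $\Gamma E$ are finitely generated, since $E\in\sT_d(k_0)$. The fiber of $K(X)[1/p]\to\Gamma E$ is rational from degree $d+N-3$. So Lemma~\ref{lem:group} applies.

For the other two parts, let $T$ be smooth over a field $k$. The boundary map of the localization sequence at $t=0$ sends the product of $t$ and $x\in K_a(T)$ to $\pm x$. Hence $K_a(T)$ is a direct summand of both $K_a(T')$ and $K_{a+1}(T')$, where $T'$ is $T\times\Gm$ or $T_{k((t))}$. In particular, $K_{d-3}(Y)$ is a summand of $K_{d+N-3}(Y_{k_N})$ for $k_N=k_0((t_1))\cdots((t_N))$. This proves (3).

For (1), we use the theorem of Rosenschon and Srinivas \cite{RS}. It provides a $p$-adic field $k_1$, a product $Z$ of three elliptic curves over $k_1$, and a prime $\ell\ge5$ different from $p$, such that $\CH^2(Z)/\ell$ is infinite. The Chern character identifies $K_0(Z)[1/6]$ with $\CH^*(Z)[1/6]$. So $K_0(Z)/\ell$ is infinite. We let $k_N=k_1((t_2))\cdots((t_N))$. It suffices to find $X$ such that $K_0(Z)$ is a direct summand of $K_m(X)$.

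If $0\le m\le d+N-4$, we take $X=(Z\times\Gm^{d-3})_{k_N}$. It is obtained from $Z$ by $(d-3)+(N-1)$ of the above operations, so it has the required property.

If $3-d\le m<0$, we take $X=(Z\times C^{d-3})_{k_N}$, where $C$ is the affine line with two rational points identified. Let $u$ generate $K_{-1}(C)=KH_{-1}(C)=\Z$. By cdh descent and homotopy invariance, $KH(T\times C)$ is a free $KH(T)$-module on $1$ and $u$ for every $T$ of finite type. Multiplication by $u$ in $-m$ of the factors therefore gives a map
\[
K_0(Z_{k_N})\to K_m(X)
\]
whose composite with $K_m(X)\to KH_m(X)$ is split injective. As $K_0(Z)$ is a summand of $K_0(Z_{k_N})$, this completes the proof.
\end{proof}

\end{document}
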